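\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\epsilon}
\newcommand{\Var}{\operatorname{Var}}

\title{GUE universality in the O'Connell--Yor free energy hierarchy:\\ the sharp range and the limits beyond it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multi-path partition functions of the O'Connell--Yor polymer with $N$ levels and time $\tau$ define free energies $F_1,\dots,F_N$, whose joint law is the Whittaker measure. For $\tau=\kappa N$, Borodin and Corwin ($\kappa$ large) and Borodin, Corwin and Ferrari (all $\kappa$) proved that $F_1$ fluctuates like the largest GUE eigenvalue. We determine the local statistics around $F_k$ whenever $k,N-k\to\infty$, for arbitrary $\tau$ and with no averaging in $k$. They are governed by one explicit parameter $\Lambda$.

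(1) The gaps converge to those of the sine process if and only if $\Lambda\to0$. (2) For $\tau=\kappa N$ and $k\le N/2$ this means $k=o(N)$, and we compute the scaling constant. (3) When $\Lambda$ is of order one the limits form a one-parameter family of stationary processes, none of which is the GUE limit. (4) When $\Lambda\to\infty$ the limit is an explicit Gaussian process.
\end{abstract}

\section{Introduction}

The aim of this paper is to extend the GUE asymptotics of the O'Connell--Yor polymer from its first free energy to the whole hierarchy of free energies, and to find the exact depth at which they fail.

At zero temperature the hierarchy is the spectrum of a GUE matrix. At positive temperature it is distributed according to the Whittaker measure, a degeneration of the Macdonald measure. The Fredholm determinants of \cite{BC} describe only the extreme particles of this measure. We reach the other particles by monotonicity and convexity.

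\subsection{The hierarchy of free energies}

Let $B_1,\dots,B_N$ be independent standard Brownian motions. An up/right path from $(0,i)$ to $(t,j)$ is specified by times $0=s_{i-1}<s_i<\dots<s_j=t$, and its energy is $\sum_{r=i}^j(B_r(s_r)-B_r(s_{r-1}))$. Let $Z^N_k(t)$ be the Lebesgue integral of the exponential of the total energy over all $k$-tuples of disjoint paths from $(0,1),\dots,(0,k)$ to $(t,N-k+1),\dots,(t,N)$. Put $Z_0^N=1$ and
\[
F_k^N(t)=\log\big(Z_k^N(t)/Z_{k-1}^N(t)\big),\qquad 1\le k\le N.
\]
With $\Psi$ the digamma function, let $\bar f_\kappa=\inf_{t>0}(\kappa t-\Psi(t))$, let $\bar t_\kappa$ be the minimizer, and let $\bar g_\kappa=-\Psi''(\bar t_\kappa)$.

\begin{theorem}[\cite{BC} for large $\kappa$, \cite{BCF} for all $\kappa>0$]\label{old}
As $N\to\infty$, the variable $(F_1^N(\kappa N)-N\bar f_\kappa)/(\bar g_\kappa N/2)^{1/3}$ converges in law to the GUE Tracy--Widom distribution.
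\end{theorem}

\subsection{Local statistics at every depth}

For $1\le k<N$ define the {\it gap}, the {\it mean gap} and the {\it pressure} by
\[
g_k^N(t)=F_k^N(t)-F_{k+1}^N(t),\qquad \ell_k^N(t)=\EE\, g_k^N(t),\qquad P_k^N(t)=\EE\, e^{-g_k^N(t)},
\]
and set
\[
\Lambda=\Lambda(N,k,\tau)=\min(k,N-k)\Big(\frac N{\tau^2}+\frac{N^{1/2}}{\tau^{3/2}}\Big).
\]
We often omit $N$ and the time. The letters $c,C$ denote positive constants, and $A\asymp B$ means $cB\le A\le CB$. Proposition~\ref{apriori} shows that $P_k^N(\tau)\asymp\Lambda$ with absolute constants.

Let $\mathcal S=(\mathcal S_i)_{i\in\Z}$ be the sequence of consecutive gaps of the unit density sine process under its Palm measure. This is the limit of the gaps in the bulk of the GUE spectrum. Convergence of sequences indexed by $\Z$ is meant in finite-dimensional distributions.

\begin{theorem}\label{main}
Let $(N,k,\tau)$ vary in any way such that $k\to\infty$ and $N-k\to\infty$. Evaluate all quantities at time $\tau$.
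\begin{enumerate}
\item[(a)] If $\Lambda\to0$, then $\ell_k\sim(\pi^2/3P_k)^{1/3}$ and $(g_{k+i}/\ell_k)_{i\in\Z}\Rightarrow\mathcal S$.
\item[(b)] If $P_k\to p\in(0,\infty)$, then $(g_{k+i})_{i\in\Z}$ converges to a shift-invariant law $\mathcal T_p$ that depends only on $p$. Every $p$ occurs, and $\mathcal T_p$ is continuous and stochastically decreasing in $p$. Its one-point marginal $G$ satisfies $\EE e^{-G}=p$ and is unbounded below.
\item[(c)] If $\Lambda\to\infty$, then $\big(P_k^{1/4}(g_{k+i}-\ell_{k+i})\big)_{i\in\Z}$ converges to the centered Gaussian sequence with covariance $2/\big(\pi(1-4(i-j)^2)\big)$.
\end{enumerate}
In particular, $g_k$ can be centered and scaled so as to converge to $\mathcal S_0$ if and only if $\Lambda\to0$.
\end{theorem}

In the regime of Theorem~\ref{old} this takes the following form.

\begin{theorem}\label{kappa}
Fix any $\kappa>0$. Let $\tau=\kappa N$ and $k\to\infty$ with $k\le N/2$. The gaps near $F_k$ have GUE statistics if and only if $k=o(N)$. In that case
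\[
\Big(\frac{3k}{\pi^2\bar g_\kappa N}\Big)^{1/3}\big(F_{k+i}-F_{k+i+1}\big)_{i\in\Z}\Rightarrow\mathcal S,
\qquad
\frac{N\bar f_\kappa-F_k}{(\bar g_\kappa N/2)^{1/3}(3\pi k/2)^{2/3}}\to1\ \text{ in probability}.
\]
If instead $k/N$ stays away from $0$, then $P_k$ stays in a compact subset of $(0,\infty)$, and the law of $(g_{k+i})_{i\in\Z}$ is asymptotic to $\mathcal T_{P_k}$.
\end{theorem}

Thus the constants of Theorem~\ref{old} govern the first $o(N)$ free energies. Theorem~\ref{main} also shows that the middle of the hierarchy has GUE statistics exactly when $\tau\gg N$. For $\tau\le N$ and $k\le N/2$ the condition is $k\ll\tau^2/N$.

\begin{remark}
Two questions are not settled here. For growing $k$ we identify the law of the gaps and the leading order location of $F_k$, but not the fluctuations of $F_k$ itself. We expect these to be Gaussian with logarithmic variance, as for GUE \cite{Gu}. Also, for $\tau=\kappa N$ and $k\sim\alpha N$ we do not compute the limit of $P_k$, nor prove that it exists.
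\end{remark}

\subsection{Earlier work}

Theorem~\ref{old} has been strengthened to convergence of the top curve \cite{Vi}, and to convergence of any fixed number of top curves to the Airy line ensemble. For the latter see \cite[Section 5.2]{VW}, where the result is attributed to Wu, and the characterization in \cite{AH}. These results concern bounded $k$. For growing $k$, Johnston and O'Connell \cite{JO} studied the macroscopic behavior of non-intersecting polymers, and Dauvergne and Syed \cite{DS} estimated the heights of deep curves of the KPZ line ensemble. We know of no earlier local limit theorem for the Whittaker measure at growing depth.

Several of our tools are borrowed. The diffusion below is O'Connell's \cite{OC}, and its Gibbs property was developed in \cite{CH}. Monotonicity of gaps is known for Dyson Brownian motion \cite{AGZ} and for non-intersecting bridges \cite{AH}. Log-concavity of related ensembles is studied in \cite{BK}. An integration by parts identity of the same kind as Lemma~\ref{ward} is used in \cite{DS}. The coupling in Lemma~\ref{couple} follows an idea of Funaki and Spohn \cite{FS}.

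\subsection{Outline}

\begin{itemize}
\item Section 2 recalls the Whittaker measure and proves that the gaps are monotone in $N$ and $\tau$.
\item Section 3 shows that the density remains log-concave after division by two-particle Whittaker functions. This gives concentration, and lets us read the pressure off the law of one gap.
\item Section 4 derives an elliptic equation for $\ell$ and $P$, estimates its solution, and proves a Liouville theorem for it.
\item Section 5 shows that two hierarchies whose mean gaps are locally constant and equal have the same local statistics. One of them may be taken close to GUE.
\item Section 6 shows that the mean gap is always locally constant and completes the proofs.
\end{itemize}

\section{Definition and properties of the Whittaker measure}

\subsection{Whittaker functions and O'Connell's diffusion}

For a real array $T=(T_{k,i})_{1\le i\le k\le N}$ put $w_k(T)=\sum_iT_{k,i}-\sum_iT_{k-1,i}$ and $\mathcal E(T)=\sum_{i\le k<N}(e^{T_{k,i}-T_{k+1,i}}+e^{T_{k+1,i+1}-T_{k,i}})$. For $\nu\in\R^N$ the Whittaker function is
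\[
\psi_\nu(x)=\int e^{\iota\nu\cdot w(T)-\mathcal E(T)}\prod_{i\le k<N}dT_{k,i},\qquad T_{N,\cdot}=x.
\]
It is symmetric in $\nu$, and $|\psi_\nu|\le\psi:=\psi_0$. Let $\alpha_j=e_j-e_{j+1}$ and $V(x)=\sum_je^{-\alpha_j\cdot x}$. We use the following facts from \cite[Sections 2--4 and 6]{OC} and \cite[Section 4.1]{BC}.

The kernel $q_t$ of Brownian motion killed at rate $V$, and the function $\theta_t$, are given by
\begin{equation}\label{spec}
q_t(x,y)=\int\psi_\nu(x)\overline{\psi_\nu(y)}e^{-t|\nu|^2/2}m(\nu)d\nu,\qquad
\theta_t(y)=\int\overline{\psi_\nu(y)}e^{-t|\nu|^2/2}m(\nu)d\nu,
\end{equation}
where $m(\nu)$ is a constant multiple of $\prod_{i<j}(\nu_i-\nu_j)\sinh\pi(\nu_i-\nu_j)$.

The process $F=(F_1^N,\dots,F_N^N)$ is a diffusion with unit noise and drift $\nabla\log\psi$, and $F(t)$ has density $\theta_t\psi$. Equivalently, on $[t_0,t_1]\subset(0,\infty)$ it has density
\begin{equation}\label{path}
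\theta_{t_0}(F(t_0))\,e^{-\int_{t_0}^{t_1}V(F(t))dt}\,\psi(F(t_1))
\end{equation}
with respect to Brownian motion started from Lebesgue measure. Its law is invariant under $F_j\mapsto-F_{N+1-j}$. For fixed $N$, as $t\to\infty$, $F(t)/\sqrt t$ converges in law to the ordered GUE eigenvalues $\xi^N$, normalized to fill $[-2\sqrt N,2\sqrt N]$.

From random matrix theory we need that
\begin{equation}\label{GUE}
\frac{\sqrt N}\pi\big(\xi^N_{k+i}-\xi^N_{k+i+1}\big)_{i\in\Z}\Rightarrow\mathcal S\ \text{ if }k/N\to\tfrac12,\qquad \PP(\mathcal S_0\le x)\sim\frac{\pi^2x^3}9\ \text{ as }x\downarrow0.
\end{equation}
The convergence is classical after averaging over $k$. The averaging is removed in \cite{Ta} for one gap and in \cite[Theorem 2.2]{EY} for several.

The two-particle Whittaker function is
\[
\varphi(x)=\int_\R e^{-2e^{-x/2}\cosh y}dy=2K_0(2e^{-x/2}),\qquad \varphi''=e^{-x}\varphi.
\]
Call $J\subset\{1,\dots,N-1\}$ {\it sparse} if it contains no two consecutive integers, and write $\Phi_J(x)=\prod_{j\in J}\varphi(\alpha_j\cdot x)$. Let $\varrho_i=(N+1)/2-i$, so that $\varrho\cdot\alpha_j=1$.

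\begin{lemma}\label{approx}
The following limits hold pointwise.
\begin{enumerate}
\item[(i)] As $t\to\infty$, $t^{N^2/2}q_t(x,y)\to c_N\psi(x)\psi(y)$ and $t^{N^2/2}\theta_t\to c_N\psi$.
\item[(ii)] Put $x_A=-2(\log A)\varrho$ and $\phi_A(x)=\Phi_J(x)e^{-A\varrho\cdot x-A(\sum x_i)^2}$. As $A\to\infty$, both $q_t(x_A,\cdot)/\psi(x_A)$ and $q_t\phi_A/\int\psi\phi_A$ converge to $\theta_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), replace $\nu$ by $\nu/\sqrt t$ in \eqref{spec} and use dominated convergence.

For (ii), it suffices by \eqref{spec} to show that $\psi_\nu(x_A)/\psi(x_A)$ and $\int\psi_\nu\phi_A/\int\psi\phi_A$ tend to $1$. Each is the expectation of $e^{\iota\nu\cdot w(T)}$ under a probability measure, once every factor $\varphi$ is written as an integral over a variable $y_j$.

Substitute $T_{k,i}=\hat T_{k,i}-(k+1-2i)\log A$, which does not change $w$. The density becomes proportional to $e^{-A\mathcal H}$ with $\mathcal H$ independent of $A$. In the first case $\mathcal H=\mathcal E(\hat T)$ with top row $\hat x=0$. In the second case
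\[
\mathcal H=\mathcal E(\hat T)+\sum_{j\in J}2e^{-\alpha_j\cdot\hat x/2}\cosh y_j+\varrho\cdot\hat x+\Big(\sum\hat x_i\Big)^2.
\]
Both functions are strictly convex and coercive. For the second, note that $\mathcal E$ stays bounded only along interlacing directions, and along these $\varrho\cdot\hat x>0$ unless the array is constant.

Hence $w(T)$ converges in probability to a deterministic $w_*$, and $\sum_kw_{*,k}=0$ because $\sum\hat x_i=0$ at the minimizer. The limit $e^{\iota\nu\cdot w_*}$ is symmetric in $\nu$, so $w_*=0$.
\end{proof}

\subsection{Monotonicity of the gaps}

Write $\preceq$ for stochastic domination in the coordinatewise order.

\begin{lemma}\label{mono}
For $t<t'$ we have $(g^N_j(t))_j\preceq(g^N_j(t'))_j$. Moreover, both $(g^N_j(t))_{j\le N-2}$ and $(g^N_{j+1}(t))_{j\le N-2}$ are $\preceq(g_j^{N-1}(t))_{j\le N-2}$.
\end{lemma}

\begin{proof}
Take Brownian bridges from $x$ at time $0$ to the origin at time $R$, weighted by $e^{-\int V}$. Discretize time with mesh $\delta$. The resulting finite-dimensional measure has a uniformly convex energy, so its Langevin dynamics converge to it.

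Under these dynamics the gaps form a closed system with additive noise. The drift of $g_j(t)$ is
\[
\delta^{-1}\big(g_j(t+\delta)+g_j(t-\delta)-2g_j(t)\big)+\delta\big(2e^{-g_j(t)}-e^{-g_{j-1}(t)}-e^{-g_{j+1}(t)}\big),
\]
with terms of index $0$ or $N$ omitted. This is nondecreasing in all the other gaps, including the boundary values. It increases when the first or the last curve is deleted. Drive two systems with the same noise and apply the comparison theorem for cooperative differential equations. The gaps increase stochastically when the gaps of $x$ are increased or an extreme curve is deleted.

Let $\delta\to0$ and then $R\to\infty$. By Lemma~\ref{approx}(i), the same comparisons hold for the transition kernel $q_t(x,y)\psi(y)/\psi(x)$ of $F$. Taking $x=x_A$ with $A\to\infty$ gives the second claim. For the first, apply the kernel to $F(t'-t)$, whose gaps exceed those of $x_A$ with probability tending to one.
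\end{proof}

\section{Log-concavity and its consequences}

\subsection{Dividing by two-particle Whittaker functions}

Set $\omega=\varphi'/\varphi$ and $\chi=-\omega'=\omega^2-e^{-x}$. The standard asymptotics of $K_0$ and $K_1$ give $\varphi(x)\sim x$, $\varphi'(x)\to1$ and $\chi(x)\sim x^{-2}$ as $x\to\infty$. As $x\to-\infty$, $\varphi$ decays double exponentially and $\chi(x)\sim\frac12e^{-x/2}$.

\begin{lemma}\label{phi}
The function $\chi$ is positive and decreasing, so $\omega$ is convex. Also $1/\chi(x)\le C\min(1+x_+^2,e^{x/2})$ and $\int e^{-x}\varphi^2dx=1$.
\end{lemma}

\begin{proof}
The integral defining $\varphi$ shows that $\omega$ is the mean of $\zeta=e^{-x/2}\cosh y$ under a probability measure in $y$, and that $\chi=\omega/2-\Var\zeta$. Thus $\omega>e^{-x/2}$ and $0<\chi<\omega$.

We have $\chi'=e^{-x}-2\omega\chi$. At a zero of $\chi'$ this gives $\chi''=2\chi(\chi-\omega)<0$, so $\chi$ has no local minimum. Since $\chi(-\infty)=\infty$, it is decreasing. The bound on $1/\chi$ follows from the asymptotics. Finally, $e^{-x}\varphi^2$ is the derivative of $\varphi'^2-e^{-x}\varphi^2$.
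\end{proof}

\begin{proposition}\label{structure}
For every sparse $J$, the functions $\theta_t/\Phi_J$ and $\psi/\Phi_J$ are log-concave, and nonincreasing in each direction $\alpha_j$ with $j\in J$.
\end{proposition}

\begin{proof}
Call a function {\it good} if it has these two properties. The function $\phi_A/\Phi_J$ is good. By Lemma~\ref{approx} it is therefore enough to show that $q_t(\Phi_Jh)/\Phi_J$ is good whenever $h$ is. Girsanov's theorem gives
\[
\frac{q_t(\Phi_Jh)(x)}{\Phi_J(x)}=\EE\,e^{\mathcal W(X)},\qquad \mathcal W(X)=\log h(X_t)-\int_0^t\sum_{i\notin J}e^{-\alpha_i\cdot X_r}dr,
\]
where $X_r=x+B_r+\sum_{j\in J}\alpha_j\int_0^r\omega(\alpha_j\cdot X)$ and $B$ is a Brownian motion in $\R^N$.

The functional $\mathcal W$ is concave. It does not increase when a nonnegative function times $\alpha_j$, $j\in J$, is added to $X$, because $\alpha_i\cdot\alpha_j\le0$ for $i\ne j$.

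The vectors $\alpha_j$, $j\in J$, are orthogonal. The component of $X$ orthogonal to them is affine in $(x,B)$, and each $\alpha_j\cdot X$ solves an autonomous equation with the convex drift $2\omega$. A convex combination of two solutions of this equation is a supersolution for the combined data. Hence $\alpha_j\cdot X_r$ is convex in $(x,B)$, and $\mathcal W(X)$ is concave in $(x,B)$. Pr\'ekopa's theorem, which also holds for integration against Wiener measure, gives log-concavity in $x$.

Moving $x$ in the direction $\alpha_j$ increases $\alpha_j\cdot X$ and leaves the other components unchanged. This gives the monotonicity.
\end{proof}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] The density of $g_j(t)$ is $\varphi^2h$, with $h$ positive, log-concave and nonincreasing.
\item[(ii)] $\Var\big(\sum_{j=a}^bg_j(t)\big)\le\sum_{j=a}^b\EE[1/\chi(g_j(t))]$.
\item[(iii)] In the diffusion $F$, the drift of $g_j$ is at most $2\omega(g_j)$.
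\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $J=\{j\}$ and integrate $\theta_t\psi$ over the directions orthogonal to $\alpha_j$. Part (iii) is the monotonicity of $\psi/\Phi_{\{j\}}$.

For (ii), the Hessian of $-\log(\theta_t\psi)$ is at least $\sum_{j\in J}2\chi(\alpha_j\cdot x)\alpha_j\alpha_j^{\top}$. The Brascamp--Lieb inequality \cite{BL} gives $\Var(\sum_Jg_j)\le\sum_J\EE[1/(2\chi(g_j))]$. Apply this to the even and the odd indices separately.
\end{proof}

\subsection{The law of a single gap}

\begin{lemma}\label{one}
Let $g=g_k^N(t)$, $P=\EE e^{-g}$ and $s=\max(1,P^{-1/3})$. Let $x\ge0$.
\begin{enumerate}
\item[(a)] $\PP(g>xs)\le Ce^{-cx}$ and $\PP(g<-x)\le Pe^{-x}$. If $P\le K$, then $\EE e^{-2g}\le C_K$. If $P\ge1/K$, then $\PP(g<-x)\ge c_{K,x}>0$.
\item[(b)] If $P\to0$ along a sequence, every limit point $G$ of $P^{1/3}g$ satisfies $\PP(G\le x)=\frac{x^3}3(1+O(x))$ as $x\downarrow0$, with an absolute constant. In particular $\EE g\ge cP^{-1/3}$ for small $P$.
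\item[(c)] For large $P$, $\PP(|g-\EE g|>xP^{-1/4})\le Ce^{-cx}$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1:} Write the density as $\rho=\varphi^2h$, and define $r>0$ by $h(r)=h(0)/e$. By log-concavity and monotonicity,
\begin{equation}\label{hb}
h(0)e^{-y/r}\le h(y)\le h(0)\ \text{ on }[0,r],\qquad h(y)\le h(0)e^{-y/r}\ \text{ off }[0,r].
\end{equation}
Also $h(0)\int_{-\infty}^0\varphi^2\le1$. If $r\le1$, this gives $\PP(g>x)\le Ce^{-x/2}$, and hence $P\ge c$. If $r\ge1$, then \eqref{hb} gives $1=\int\rho\asymp h(0)r^3$ and $P\asymp h(0)$. So $r\asymp s$, and the upper tail bound follows in this case too.

The lower tail bound is Markov's inequality. Since $h$ is nonincreasing, $\PP(g<-x)/\PP(g<y)\ge\int_{-\infty}^{-x}\varphi^2/\int_{-\infty}^y\varphi^2$ for $y>0$. A large $y$ gives the last claim of (a).

{\bf Step 2:} If $P\to0$, then $r\asymp s\to\infty$ and $\PP(g\le0)\to0$. By \eqref{hb} and $\int e^{-y}\varphi^2=1$ we get $P/h(0)\to1$. The density of $g/s$ at $y>0$ equals $(\varphi(sy)/s)^2h(sy)/P$. Here $\varphi(sy)/s\to y$, and $e^{-Cy}\le h(sy)/h(0)\le1$ for $y\le c$. This proves (b).

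{\bf Step 3:} Let $m$ be the mode of $\rho$, and recall that $(\log\rho)''\le-2\chi$. Suppose $m\ge-R$, and put $m'=\min(m,0)$. Then $\rho(m')\le\varphi(m')^2/\int_{-\infty}^{m'}\varphi^2\le C_R$, and $\rho(y)\le\rho(m')e^{-\chi(0)(y-m')^2}$ for $y\le m'$. Hence $\EE e^{-2g}\le C_R$.

Suppose instead that $m$ is very negative. Then $(\log\rho)''\le-ce^{-m/2}$ on $(-\infty,m+1]$. So $\rho$ drops by a factor $e$ within distance $Ce^{m/4}$ on both sides of $m$. By log-concavity, $\PP(|g-m|>xe^{m/4})\le Ce^{-cx}$, and therefore $P\asymp e^{-m}$. These two alternatives give (c) and the remaining claim of (a).
\end{proof}

\subsection{Concentration in a box}

\begin{lemma}\label{flat}
Let $L\ge2$ and $u>0$. Put $Y_j(t)=u^{-1}F_{k+j}(\tau+u^2t)$ for $|j|,|t|\le L$, and $\bar Y=Y-\EE Y$. Suppose that $\EE[1/\chi(g_{k+j}(\tau-u^2L))]\le Ku^2$ for $-L\le j<L$. Then
\[
\EE\sup_{j,t}|\bar Y_j(t)-\bar Y_L(-L)|\le C_K\sqrt L\log L.
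\]
For fixed $K$ and $L$, the laws of $\bar Y-\bar Y_L(-L)$ form a tight family in the uniform topology.
\end{lemma}

\begin{proof}
At time $-L$, use Corollary~\ref{cor}(ii) and Serfling's inequality \cite{Se}. The latter says that if every block of $n$ consecutive terms of a centered sequence of length $2L$ has variance at most $Kn$, then the largest absolute partial sum has second moment at most $CKL\log^2L$.

By \eqref{path}, Proposition~\ref{structure} with $J=\emptyset$, and Pr\'ekopa's theorem, the increments $Y_j(t)-Y_j(-L)$ have a log-concave density with respect to Wiener measure. By Harg\'e's inequality \cite{Ha}, a convex functional of the centered increments then has expectation at most its value for Brownian motion. Apply this to the supremum, which gives $C\sqrt{L\log L}$, and to the modulus of continuity.
\end{proof}

\section{Formulas and bounds for the mean gap and the pressure}

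Put $\sigma_k=\sigma_k^N(t)=\EE\log Z_k^N(t)$ and $P_0=P_N=0$. Write $\Delta a_j=a_{j+1}+a_{j-1}-2a_j$, and use dots for time derivatives. Then $\sigma_0=\sigma_N=0$, $\sigma_k=\sigma_{N-k}$ and $\ell_k=-\Delta\sigma_k$. By Lemmas~\ref{mono} and \ref{one}, $\ell_k$ and $P_k$ are continuous in $t$, $\ell_k$ is nondecreasing, and $P_k$ is nonincreasing.

\subsection{An elliptic equation}

\begin{lemma}\label{ward}
We have $\ddot\sigma_k=-P_k$, and therefore $\ddot\ell_k=\Delta P_k$.
\end{lemma}

\begin{proof}
Let $h\in C_c^\infty(0,\infty)$, and shift $F_1,\dots,F_k$ by $\e h$ in \eqref{path}. Only the gap $g_k$ changes. The Cameron--Martin formula gives
\[
1=\EE\exp\Big(\e\int\ddot h\log Z_k-\frac{k\e^2}2\int\dot h^2-\int e^{-g_k}(e^{-\e h}-1)\Big).
\]
By Jensen's inequality, $\e\int(\ddot h\sigma_k+hP_k)\le O(\e^2)$ for both signs of $\e$.
\end{proof}

\begin{lemma}\label{liou}
Let $\lambda_j$ and $p_j$, $j\in\Z$, be uniformly bounded functions on $\R$, with $\lambda_j$ nondecreasing and $p_j$ nonincreasing. If $\ddot\lambda_j=\Delta p_j$ in the sense of distributions, then each $\lambda_j$ is constant.
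\end{lemma}

\begin{proof}
The function $v_j=\dot\lambda_j\ge0$ is Lipschitz, and $\int v_j\le C$. The limits of $\ddot\lambda_j$ at $\pm\infty$ exist and must vanish. So the bounded sequences $p_j(\pm\infty)$ are affine in $j$, and hence equal constants $p_\pm$. Define
\[
W_j(R)=\int_0^R\big(p_--p_j(-t)+p_j(t)-p_+\big)dt\ge0.
\]
Then $W_0(R)=o(R)$ and $\Delta W_j(R)=v_j(R)+v_j(-R)-2v_j(0)$. Summing over $|j|<M$ with weights $M-|j|$ gives
\[
2Mv_0(0)\le2W_0(R)+M\sum_{|j|<M}\big(v_j(R)+v_j(-R)\big).
\]
Average over $R\in[R_0,2R_0]$, take $M=\lceil\e R_0\rceil$, and let $R_0\to\infty$. This gives $v_0(0)\le C\e$, so $v_0(0)=0$. The same argument applies at every $(j,t)$.
\end{proof}

\subsection{The size of the pressure}

\begin{proposition}\label{apriori}
For all $1\le k<N$ and $t>0$ we have $P_k^N(t)\asymp\Lambda(N,k,t)$.
\end{proposition}

\begin{proof}
By symmetry assume $k\le N/2$. Put $\Theta(t)=t\Lambda=k(N/t+\sqrt{N/t})$. Brownian scaling gives
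\[
\sigma_k(t)=k(N-k)\log t+\Gamma(\sqrt t),
\]
where $\Gamma(\beta)$ is the mean logarithm of the $k$-path partition function at time $1$ and inverse temperature $\beta$. The function $\Gamma$ is convex and $\Gamma'(0)=0$. Also $\Gamma'$ is at most the mean maximal energy, which is at most $k\,\EE\xi_1^N\le Ck\sqrt N$. Hence
\begin{equation}\label{dot}
\frac{kN}{2t}\le\dot\sigma_k(t)\le\frac{kN}t+Ck\sqrt{N/t}.
\end{equation}
Since $P_k=-\ddot\sigma_k$ is nonincreasing, $P_k(t)\le(2/t)\dot\sigma_k(t/2)\le C\Lambda$.

We claim that $\dot\sigma_k\ge c\Theta$. For $t\le N$ this follows from \eqref{dot}, so let $t\ge N$. Dropping the disjointness constraint and using Jensen's inequality gives $\sigma_k(N)\le CkN$. Then \eqref{dot} gives $\sigma_k(t)\le Ck\sqrt{Nt}$.

If $t/N$ is large, every $P_j(t)\le C(N/t)^{3/2}$ is small. Lemma~\ref{one}(b) then gives $\ell_j(t)\ge c\sqrt{t/N}$ for all $j$. As $\ell=-\Delta\sigma$ and $\sigma_0=\sigma_N=0$, it follows that $\sigma_k(t)\ge ck\sqrt{Nt}$. For a large constant $A$ and every $t\ge N$, concavity now yields
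\[
\dot\sigma_k(t)\ge\frac{\sigma_k(At)-\sigma_k(t)}{At}\ge ck\sqrt{N/t},
\]
which proves the claim. Finally, $\Theta(At)\le A^{-1/2}\Theta(t)$. So for a large constant $A$ we get $P_k(t)\ge(\dot\sigma_k(t)-\dot\sigma_k(At))/(At)\ge c\Lambda$.
\end{proof}

The next lemma limits the effect of adding one level.

\begin{lemma}\label{inter}
For $N\ge6$ and $k\le2N/3$ we have $\sum_{j\le k}\big(\ell_j^{N-1}(t)-\ell_j^N(t)\big)\le C(1+\sqrt{t/N})$.
\end{lemma}

\begin{proof}
Let $d_j=\EE[F_j^N-F_j^{N-1}]$ for $j<N$. Then $d_{j+1}-d_j=\ell_j^{N-1}-\ell_j^N\ge0$ by Lemma~\ref{mono}, and $\sum_jd_j=\sigma_{N-1}^N=\sigma_1^N$. Therefore
\[
(N-1-k)(d_{k+1}-d_1)\le\sigma_1^N-(N-1)d_1.
\]
We have $\log Z_1^N(t)=B_N(t)+\log\int_0^tZ_1^{N-1}e^{-B_N}$, so $\dot\sigma_1^N=\EE[Z_1^{N-1}/Z_1^N]$ for almost every $t$. By Jensen's inequality, continuity and \eqref{dot},
\[
-d_1\le\log\dot\sigma_1^N\le\log(N/t)+C\sqrt{t/N}.
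\]
The bound on $\Gamma'$ gives $\sigma_1^N\le\log(t^{N-1}/(N-1)!)+C\sqrt{Nt}$. Hence $\sigma_1^N-(N-1)d_1\le N+C\sqrt{Nt}$.
\end{proof}

\section{Comparison of two hierarchies}

\subsection{Admissible and regular sequences}

\begin{definition}
Let $N,k,\tau$ and a scale $s$ depend on $n$. The sequence is {\it admissible} if $k,N-k\to\infty$, $s^3\Lambda\asymp1$, and either $s\equiv1$ or $s\to\infty$. For $a,b\in\Z$ and $t\in\R$ put
\[
G^{a,b,t}_i=s^{-1}g^{N+a+b}_{k+a+i}(\tau+s^2t),\qquad \lambda_n(a,b,t)=\EE\, G_0^{a,b,t},\qquad p_n(a,b,t)=s^3P^{N+a+b}_{k+a}(\tau+s^2t).
\]
An admissible sequence is {\it regular with mean $\lambda$} if $\lambda_n(a,b,t)\to\lambda$ for all $(a,b,t)$.
\end{definition}

Thus $a$ and $b$ count the curves added above and below the gap. Since $\Lambda\ge\sqrt N\tau^{-3/2}$, we have $s^2=o(\tau)$. By Proposition~\ref{apriori} and Lemma~\ref{one}, for fixed $(a,b,t)$ and large $n$ we have $p_n\asymp1$, and $G_0^{a,b,t}$ has exponential tails. From now on constants may depend on the sequence, but not on $(a,b,t)$.

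By Lemma~\ref{mono}, the law of $G^{a,b,t}$ is stochastically decreasing in $a$ and $b$, and increasing in $t$. We will use two observations.
\begin{enumerate}
\item[(O1)] Stochastically ordered vectors whose means differ by $o(1)$ can be coupled to differ by $o(1)$ in $L^1$.
\item[(O2)] If $G_0^{0,0,0}\Rightarrow G$, then $p_n(0,0,0)$ converges to a number determined by the law of $G$. By Lemma~\ref{one}, this number is $\EE e^{-G}$ if $s\equiv1$, and $\lim_{x\downarrow0}3x^{-3}\PP(G\le x)$ if $s\to\infty$.
\end{enumerate}

\subsection{A coupling in a box}

Consider curves $Y_j(t)$ with $|j|,|t|\le L$, and write $G_j=Y_j-Y_{j+1}$. The {\it boundary data} $\mathbf b$ consist of the curves $Y_{\pm L}$ and the values $Y_j(\pm L)$. Let $\mathbb Q_{\mathbf b}$ be the law of independent Brownian bridges with these data, weighted by $\exp(-\sum_{j=-L}^{L-1}\int s^2e^{-sG_j}dt)$. By \eqref{path}, it is the conditional law of $Y_j(t)=s^{-1}F_{k+j}(\tau+s^2t)$ given its boundary data. Put $f(y)=s^3e^{-sy}$.

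\begin{lemma}\label{couple}
Let $L$ be large and $\|\mathbf b-\tilde{\mathbf b}\|_\infty\le M$. There is a coupling of $Y\sim\mathbb Q_{\mathbf b}$ and $\tilde Y\sim\mathbb Q_{\tilde{\mathbf b}}$ such that $w=Y-\tilde Y$ and $e_j=(G_j-\tilde G_j)(f(\tilde G_j)-f(G_j))\ge0$ satisfy
\[
\EE\sum_{|j|\le L/2}\int_{-L/2}^{L/2}(\dot w_j^2+e_j)\,dt\le CM^2+\frac{CM}L\,\EE\sum_{j=-L}^{L-1}\int_{-L}^L\big(f(G_j)+f(\tilde G_j)\big)dt.
\]
The constant $C$ is absolute. In particular, it does not depend on $s$.
\end{lemma}

\begin{proof}
Discretize time with mesh $\delta$. Run the Langevin dynamics of both measures with the same noise, in a stationary joint law. Then $w$ solves an ordinary differential equation: it is the divergence of a flux $I$ on the edges of the grid. On a time edge $I=\delta^{-1}\nabla w$, and on an index edge $I=\delta(f(\tilde G_j)-f(G_j))$. In both cases $I$ has the sign of the difference $\nabla w$ along the edge.

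It follows that $\sum(\pm w-M)_+^2$ decays exponentially, by the Poincar\'e inequality in the time direction. By stationarity, $|w|\le M$.

Choose a cutoff $0\le\eta\le1$ that vanishes near the boundary and equals $1$ on a neighborhood of the half box, with $|\eta_{j+1}-\eta_j|\le C/L$ and $|\ddot\eta|\le C/L^2$. Stationarity of $\sum\eta w^2$ gives
\[
0=\EE\sum_{\rm edges}I\,\nabla(\eta w)=\EE\sum_{\rm edges}\bar\eta\,I\,\nabla w+\EE\sum_{\rm edges}\bar w\,I\,\nabla\eta,
\]
where a bar is the average over the two endpoints of an edge. The first sum has nonnegative terms and dominates the discrete version of the left side of the lemma.

In the second sum, the time edges contribute $(2\delta)^{-1}\sum\nabla(w^2)\nabla\eta$. After summation by parts this is at most $CM^2$ in absolute value. The index edges contribute at most $(CM/L)\,\delta\sum(f(G_j)+f(\tilde G_j))$.

Now let $\delta\to0$ and take a weak limit point of the couplings. The left side is lower semicontinuous. The right side converges by bounded convergence, because $f$ is $s$ times the potential and $xe^{-x}$ is bounded.
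\end{proof}

\subsection{Regular sequences have a universal limit}

\begin{proposition}\label{compare}
For two regular sequences with the same scale $s$ and the same mean $\lambda$, the laws of $G^{0,0,0}$ are asymptotically equal.
\end{proposition}

\begin{proof}
We first show that the boundary data of a large box are nearly affine. We then couple the two boxes, and transfer the result from a typical point of the box to its center. Tildes refer to the second sequence. Limits are taken first as $n\to\infty$ and then as $L\to\infty$.

{\bf Step 1:} Let $Y_j(t)=s^{-1}F_{k+j}(\tau+s^2t)$. By Lemma~\ref{ward},
\[
\frac{d^2}{dt^2}\EE Y_j=p_n(j-1,1-j,t)-p_n(j,-j,t).
\]
So the average of $\EE Y_j$ over $|j|\le R$ has second derivative $O(1/R)$. By regularity and monotonicity, $\EE(Y_j-Y_{j+1})\to\lambda$ locally uniformly in $t$. Letting $R\to\infty$ slowly with $n$, we find constants $\gamma_n,\beta_n$ such that
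\[
\EE Y_j(t)=\gamma_n+\beta_nt-\lambda j+o(1)\qquad\text{uniformly for }|j|,|t|\le L.
\]
Subtract $Y_L(-L)+\beta_n(t+L)$ from all the curves, and do the same for $\tilde Y$. This is an affine function of $t$ determined by the boundary data. The gaps are therefore unchanged, and the conditional laws are still of the form $\mathbb Q_{\mathbf b}$.

Lemma~\ref{flat} applies with $u=s$, by Lemmas~\ref{phi} and \ref{one}(a). It shows that both sets of boundary data are within $O(\sqrt L\log L)$ of $\lambda(L-j)$ in mean. Sample them independently. The event $\mathcal A=\{\|\mathbf b-\tilde{\mathbf b}\|_\infty\le L^{2/3}\}$ then has probability tending to one.

{\bf Step 2:} On $\mathcal A$, use an optimal coupling for the cost in Lemma~\ref{couple}. It can be chosen measurably, since the cost is lower semicontinuous. Off $\mathcal A$, use any coupling. Since $\EE f(G_j(t))=p_n(j,-j,t)\le C$,
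\[
\EE\Big[\mathbf 1_{\mathcal A}\sum_{|j|\le L/2}\int_{-L/2}^{L/2}(\dot w_j^2+e_j)dt\Big]\le CL^{5/3}.
\]
Fix integers $m$ and $T$. By averaging, there is a deterministic point $(j_n,t_n)$ of the box such that
\begin{equation}\label{small}
\EE\Big[\mathbf 1_{\mathcal A}\sum_{|j-j_n|\le m+1}\Big(e_j(t_n)+\int_{t_n}^{t_n+T}\dot w_j^2dt\Big)\Big]\le C_{m,T}L^{-1/3}.
\end{equation}

{\bf Step 3:} We show that $G_j(t_n)-\tilde G_j(t_n)$ is small in probability for $|j-j_n|\le m$. If $s\equiv1$, this follows from \eqref{small}, tightness, and the inequality $e_j\ge(G_j-\tilde G_j)^2e^{-\max(G_j,\tilde G_j)}$.

Let $s\to\infty$ and fix $\e>0$. By \eqref{small}, with probability tending to one, $G_j-\tilde G_j$ varies by less than $\e$ on $[t_n,t_n+T]$. By Lemma~\ref{one}(a), $\tilde G_j(t_n+i)>-\e$ for $0\le i\le T$ with probability tending to one. Up to a negligible event, $G_j(t_n)-\tilde G_j(t_n)>3\e$ therefore implies
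\begin{equation}\label{stay}
G_j(t_n+i)>\e\qquad\text{for all }0\le i\le T.
\end{equation}

By Corollary~\ref{cor}(iii), the drift of $G_j$ is at most $2s\,\omega(sG_j)$. For large $n$ this is at most $C/\e$ while $G_j\ge\e/2$. Compare $G_j$ with a Brownian motion of variance $2$ and drift $C/\e$, reflected at $\e/2$. Whenever $G_j(t)\le R$, the conditional probability of $G_j(t+1)\le\e$ given the past is at least some $\delta(R,\e)>0$.

Since $\PP(G_j(t)>R)\le C/R$, with probability at least $1-C/R$ we have $G_j(t_n+i)\le R$ for at least half of the indices $0\le i<T$. Hence \eqref{stay} has probability at most $C/R+(1-\delta)^{T/2}$. This is small when $R$ and then $T$ are chosen large. The opposite sign is treated in the same way.

{\bf Step 4:} The vector $(G_{j_n+i}(t_n))_{|i|\le m}$ is part of $G^{j_n,-j_n,t_n}$. Both this sequence and $G^{0,0,0}$ stochastically dominate $G^{L,L,-L}$, and all the means tend to $\lambda$. By (O1) the three have asymptotically equal laws. The same holds for the second sequence, which completes the proof.
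\end{proof}

\begin{proposition}\label{sine}
For a regular sequence with $s\to\infty$ and mean $\lambda$, we have $\lambda>0$, $G^{0,0,0}\Rightarrow\lambda\mathcal S$ and $p_n(0,0,0)\to\pi^2/(3\lambda^3)$.
\end{proposition}

\begin{proof}
Lemma~\ref{one}(b) gives $\lambda>0$. Consider the parameters $(2m,m,2m\lambda^2s^2/\pi^2)$, for which $s^3\Lambda\asymp1$. For fixed $m$ their time tends to infinity with $n$, so the hierarchy converges to GUE. By \eqref{GUE}, as $n\to\infty$ and then $m\to\infty$, the corresponding $\tilde G^{a,b,t}$ converges to $\lambda\mathcal S$ for each $(a,b,t)$. The means converge too, by the exponential tails.

If $m=m_n\to\infty$ slowly enough, we thus obtain a regular sequence with mean $\lambda$ and limit $\lambda\mathcal S$. Now apply Proposition~\ref{compare}. The limit of $p_n$ follows from (O2) and \eqref{GUE}.
\end{proof}

\section{Proofs of the main theorems}

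\subsection{Regularity is automatic}

\begin{proposition}\label{reg}
Every admissible sequence has a regular subsequence.
\end{proposition}

\begin{proof}
By symmetry assume $k\le N/2$. We pass to subsequences without comment. Shifting the sequence by $(a_n,b_n)$ means replacing $(N,k)$ by $(N+a_n+b_n,k+a_n)$. Slowly growing shifts preserve admissibility.

{\bf Step 1:} By Helly's theorem, $\lambda_n$ and $p_n$ converge for all $(a,b)$ and almost every $t$. By Lemma~\ref{ward}, along each line $a+b=d$ the limits satisfy the hypotheses of Lemma~\ref{liou}. Hence $\lambda_n(a,b,t)\to\lambda(a,b)$ for all $t$. By (O1) and (O2), also $p_n(a,b,t)\to p(a,b)$ for all $t$. The equation now says that the bounded function $p$ is affine along each line $a+b=d$. So $p(a,b)=p(a+b)$.

{\bf Step 2:} The definition of $\Lambda$ gives $1+\sqrt{\tau/N}\le Cs$. By Lemma~\ref{inter}, the nonnegative numbers $\lambda(a,d-1-a)-\lambda(a,d-a)$ are summable over $a$, so they tend to zero as $a\to\infty$.

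Shift the sequence by $(a_n,d-1-a_n)$ and by $(a_n,d-a_n)$, with $a_n\to\infty$ slowly. The two resulting gaps are stochastically ordered and have asymptotically equal means. By (O1) and (O2), $p(d-1)=p(d)$. Thus $p$ is constant.

{\bf Step 3:} Let $\lambda_+=\sup\lambda(a,b)$ and $\lambda_-=\inf\lambda(a,b)$. By monotonicity these are the limits of $\lambda(a,b)$ as $a,b\to-\infty$ and as $a,b\to+\infty$. So if $m_n\to\infty$ slowly, the sequences shifted by $\mp(m_n,m_n)$ are regular with means $\lambda_\pm$. Their gaps are stochastically ordered, and both have limiting pressure $p$.

If $s\to\infty$, Proposition~\ref{sine} gives $\lambda_+=\lambda_-$. If $s\equiv1$, the two limit laws are ordered and give the same expectation to the strictly decreasing function $e^{-x}$. They are therefore equal, and again $\lambda_+=\lambda_-$.
\end{proof}

\subsection{The sine regime and the critical regime}

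\begin{proof}[Proof of Theorem~\ref{main}(a)]
Take $s=\Lambda^{-1/3}$. Every subsequence has a regular subsequence, to which Proposition~\ref{sine} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Take $s\equiv1$, and consider any two sequences with $P_k\to p$. Pass to a subsequence along which both are regular, with means $\lambda\le\tilde\lambda$. We claim that $\lambda=\tilde\lambda$.

If not, increase the time in the first sequence until its mean gap equals $\tilde\lambda$. This is possible because $\ell_k$ is continuous and tends to infinity. The new pressure lies between $e^{-\tilde\lambda}$ and the old pressure, so the new sequence is admissible. Along a subsequence it is regular with mean $\tilde\lambda$. By Proposition~\ref{compare} and (O2) its pressure tends to $p$. But its gap dominates that of the first sequence and has a larger limiting mean, so its limiting pressure is strictly less than $p$. This contradiction proves the claim.

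Proposition~\ref{compare} now shows that all sequences with $P_k\to p$ have the same limit $\mathcal T_p$. It is shift-invariant by regularity and (O1).

By Proposition~\ref{apriori} and continuity, $t\mapsto P^{2k}_k(t)$ takes every value in $(0,\infty)$, so every $p$ occurs. Lemma~\ref{mono} gives the monotonicity in $p$. For continuity, let $p_n\to p$, choose the $n$-th term of a sequence so as to approximate $\mathcal T_{p_n}$, and apply what was just proved. The claims about the marginal follow from Lemma~\ref{one}(a).
\end{proof}

\subsection{The Gaussian regime}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Put $u=P_k(\tau)^{-1/4}\to0$. Since $\Lambda\ge N/\tau^2$, we have $u^2=o(\tau)$. Write $\hat P_j(t)$ and $\hat\ell_j(t)$ for the pressure and the mean gap at index $k+j$ and time $\tau+u^2t$.

{\bf Step 1:} We have $u^4\hat P_j\asymp1$, and Lemma~\ref{one}(c) gives $e^{-\hat\ell_j}=\hat P_j(1+O(u^2))$. By Lemma~\ref{ward}, any limit point $p_j(t)$ of $u^4\hat P_j(t)$ satisfies $(-\log p_j)''=\Delta p_j$. By Lemma~\ref{liou} it is constant in $t$. It is then affine in $j$ and bounded, so it is constant. Thus $u^4\hat P_j(t)\to1$ locally uniformly.

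{\bf Step 2:} Let $\bar Y$ be as in Lemma~\ref{flat}. That lemma applies because $\EE[1/\chi(g)]\le C\,\EE e^{g/2}\le Cu^2$. Apply the Cameron--Martin formula and Lemma~\ref{ward} to \eqref{path}. Given its boundary data, $\bar Y$ consists of Brownian bridges weighted by $\exp(-\sum_j\int U_j(t,\bar Y_j-\bar Y_{j+1})dt)$, where
\[
U_j(t,y)=u^2\big(e^{-\hat\ell_j(t)}(e^{-uy}-1)+u\hat P_j(t)y\big).
\]
By Step 1 these convex functions of $y$ converge locally uniformly to $y^2/2$. In particular they are bounded below uniformly.

Hence any limit point of $\bar Y-\bar Y_L(-L)$ is a sum $\Xi^L+H$ of two independent fields. The first is the centered Gaussian field with zero boundary data and energy $\frac12\sum_j\int(\dot\Xi_j^2+(\Xi_j-\Xi_{j+1})^2)$. The second solves $\ddot H_j+\Delta H_j=0$, and $\EE\sup|H|\le C\sqrt L\log L$ by Lemma~\ref{flat} and the maximum principle.

{\bf Step 3:} The interior gradient estimate for this equation gives $|H_j(0)-H_{j+1}(0)|\le C\sup|H|/L$ for $|j|\le L/2$. This tends to zero in mean as $L\to\infty$. The covariances of the gaps of $\Xi^L$ at time $0$ converge to those of the field on $\Z\times\R$. By Fourier transform these are
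\[
\frac1{2\pi}\int_{-\pi}^\pi|\sin(z/2)|\cos((i-j)z)\,dz=\frac2{\pi(1-4(i-j)^2)}.\qedhere
\]
\end{proof}

For the last assertion of Theorem~\ref{main}, suppose that $\Lambda\not\to0$. Along a subsequence, (b) or (c) applies and gives a nondegenerate limit that is unbounded below. By the convergence of types theorem, no centering and positive scaling can produce the positive variable $\mathcal S_0$.

\subsection{The regime $\tau=\kappa N$}

\begin{proof}[Proof of Theorem~\ref{kappa}]
Here $\Lambda\asymp k/N$. By Theorem~\ref{main}, only the two displayed limits remain to be proved. Let $k=o(N)$.

By Proposition~\ref{apriori} and Lemma~\ref{one}(a), $|\ell_j|\le C(N/j)^{1/3}$ for $j\le k$. Therefore
\[
\frac{\sigma_k(\kappa N)}{kN}=\frac{\sigma_1(\kappa N)}N-\frac1{kN}\sum_{j<k}(k-j)\ell_j=\frac{\sigma_1(\kappa N)}N+O\big((k/N)^{2/3}\big).
\]
The right side tends to $\bar f_\kappa$ for every $\kappa$, by the law of large numbers of \cite{MO} and the Gaussian Poincar\'e bound $\Var F_1(\tau)\le\tau$.

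The left side is concave in $\kappa$, and its second derivative $-NP_k(\kappa N)/k$ is monotone in $\kappa$. This second derivative therefore converges pointwise to the continuous function $\partial_\kappa^2\bar f_\kappa$. Since $\partial_\kappa\bar f_\kappa=\bar t_\kappa$ and $\Psi'(\bar t_\kappa)=\kappa$, we have $\partial_\kappa^2\bar f_\kappa=-1/\bar g_\kappa$. Thus $P_k\sim k/(\bar g_\kappa N)$, and Theorem~\ref{main}(a) gives
\[
\ell_k\sim\big(\pi^2\bar g_\kappa N/3k\big)^{1/3}
\]
together with the first limit.

The same asymptotics hold for any sequence of indices $j\to\infty$ with $j\le k$. Summing them gives $\EE(F_1-F_k)\sim(\bar g_\kappa N/2)^{1/3}(3\pi k/2)^{2/3}$. Corollary~\ref{cor}(ii) gives $\Var(F_1-F_k)\le C\sum_{j<k}(N/j)^{2/3}\le CN^{2/3}k^{1/3}$. By Theorem~\ref{old}, $F_1-N\bar f_\kappa$ is of order $N^{1/3}$ in probability. The second limit follows.
\end{proof}

\end{document}
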